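\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dom}{dom}

\title{Homomorphisms between Lattices of Convex Bodies\\ in Arbitrary Codimension}
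\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1991 P.~M.~Gruber asked for a description of the homomorphisms from the lattice of convex bodies of $\E^c$ to that of $\E^d$ when $c<d$. Allgaier and Weisshaupt gave one for $d=c+1$ and $c\ge3$. We solve the problem for all $c\ge 2$ and all $d$, without any regularity assumption. Every non-constant homomorphism is built from a fixed convex body and $k$ independent weighted copies of its argument, where $1\le k\le (d+1)/(c+1)$. As an application we determine the homomorphisms into certain lattices of convex functions.

\medskip\noindent MSC2020 52A20
\end{abstract}

\section{Introduction}

Gruber \cite{Gr91} proved that for $c\geq2$ every non-constant endomorphism of the lattice of convex bodies of $\E^c$ comes from an affine bijection. Related classifications are known for norms \cite{Gr92}, for convex bodies around the origin \cite{BS}, for closed convex cones \cite{Sch} and for closed convex sets \cite{Slo}. In each of them source and target have the same dimension. Gruber left open in \cite{Gr91} what happens if the target is a space $\E^d$ with $d>c$.

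The closest earlier work is that of Allgaier and Weisshaupt \cite{AW}. For $d=c+1$ and $c\ge3$ they showed that there are exactly four kinds of non-constant homomorphisms: a body is sent to an affine copy of itself, or to a pyramid, a prism or a truncated pyramid over such a copy \cite[Theorem 4.4]{AW}. (The pyramid construction also occurs in \cite[Lemma 1]{Be}.) For general $d$ they proved that the dimension of a body of dimension at most $c-2$ grows by at most $d-c$ \cite[Lemma 3.8]{AW}. We know of no earlier classification for any $d\ge c+2$, nor for $(c,d)=(2,3)$. The present article gives the classification for all $c\ge2$ and all $d$.

For a convex set $\Omega\subseteq\E^c$ let $\CC(\Omega)$ be the family of compact convex subsets of $\Omega$, the empty set included. Its members are called \emph{convex bodies}, and its lattice operations are
\[
C\wedge C'=C\cap C',\qquad C\vee C'=\conv(C\cup C').
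\]
A \emph{homomorphism} is a map that preserves both operations. It is \emph{trivial} if it is constant. We abbreviate $\Phi(\{x\})$ to $\Phi(x)$ and $\{x\}\vee C$ to $x\vee C$.

Our main result, Theorem \ref{main}, states that the non-trivial homomorphisms $\Phi:\CC(\E^c)\to\CC(\E^d)$ are given on non-empty bodies by
\[
\Phi(C)=\Big\{q+\sum_{i=1}^k\lambda_i(q)A_ix_i \;\Big|\; q\in Q,\ x_1,\dots,x_k\in C\Big\}.
\]
Here $Q$ is a convex body, and the $A_i$ are linear embeddings whose ranges are independent of each other and of the directions of $Q$. The weights $\lambda_i\geq0$ are affine functions on $Q$, at most one of which is non-zero at any extreme point.

The four kinds found in \cite{AW} are those with $k=1$ and $\dim Q\le1$. They all satisfy $\Phi(C)=\bigcup_{x\in C}\Phi(x)$ for $C\neq\emptyset$. This identity turns out to hold for all homomorphisms exactly as long as $d\le 2c$. For $d=2c+1$ it fails for
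\[
C\longmapsto (C\times\{0\}\times\{0\})\vee(\{0\}\times C\times\{1\})\subseteq\E^c\times\E^c\times\R .
\]
The hypothesis $c\ge2$ is needed, since every strictly increasing $f:\R\to\R$ gives an endomorphism $[a,b]\mapsto[f(a),f(b)]$ of $\CC(\E^1)$. We do not treat $c=1$.

The proof in \cite{AW} depends on the fact that, for $d=c+1$, points go to points or segments. In general their images can have any shape, and we use an induction instead. We pass to cones and admit homomorphisms that are defined only on $\CC(\Omega)$ for an open convex set $\Omega$. Cutting all values by a common supporting hyperplane then gives another homomorphism, of smaller dimension. By induction this one has many affine selections. These supply local linear coordinates for the original homomorphism, from which its global form can be computed.

Several ingredients are borrowed. The use of second countability goes back to \cite{Gr91} and was developed in \cite{AW}. Selections are a familiar tool for additive set-valued maps, see e.g.\ \cite{Sm,Sz}. Testing a cone against a square to show that it is simplicial is an idea of Namioka and Phelps \cite{NP}. The start of the induction is a local form of the fundamental theorem of projective geometry, cf.\ \cite{Le,AFM}.

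\begin{remark}
Sections \ref{prelim} and \ref{elem} contain the tools. In Section \ref{secmain} we state the main theorem and reduce it to Lemma \ref{normal}. Sections \ref{secchart} and \ref{secexist} carry out the induction, whose start uses Appendix \ref{app}. Lemma \ref{normal} is proved in Section \ref{secglobal}. Section \ref{secappl} deals with convex functions. From now on $c\ge2$.
\end{remark}

\section{Preliminaries}\label{prelim}

All vector spaces are real and finite-dimensional. A \emph{cone} is a convex cone containing $0$, and it is \emph{pointed} if it contains no line. We write $\R_+=[0,\infty)$. For $x\ne y$ the closed and open segments are $[x,y]$ and $(x,y)$.

We use the following facts about cones $K,K'$ freely (see \cite[Section 6]{Ro}). If $p\in\relint K$ and $w\in\spn K$, then $w+tp\in K$ for all large $t$. Moreover
\[
\relint(K+K')=\relint K+\relint K',\qquad \cl K+\relint K=\relint K=\relint\cl K,
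\]
and linear maps commute with $\relint$.

\begin{notation}
Let $V=\E^c\times\R$. For a point $x$ and a convex body $C$ put $\hat x=(x,1)$ and $\hat C=\{t\hat x\mid t\ge0,\ x\in C\}\cup\{0\}$. The same notation is used in $\E^d$. The map $C\mapsto\hat C$ turns $\wedge$ into $\cap$ and $\vee$ into $+$. An affine function $a$ on $\E^c$ is identified with the linear form on $V$ that sends $\hat x$ to $a(x)$. Thus the constant function $\one$ is the last coordinate. A \emph{domain} is a non-empty open convex subset of $\E^c$.
\end{notation}

\begin{proposition}[cf.\ {\cite[Propositions 3.4 and 3.5]{AW}}]\label{count}
Let $(K_t)$ be a family of convex sets with non-empty interior in a vector space, and let $K$ be a set with $K_s\cap K_t\subseteq K$ for $s\ne t$. Then $K_t\subseteq\cl K$ for all but countably many $t$.
\end{proposition}

\begin{proof}
The open sets $\inter K_t\setminus\cl K$ are pairwise disjoint, so all but countably many are empty. Now use $K_t\subseteq\cl\inter K_t$.
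\end{proof}

For a closed pointed cone $N$ in a vector space $Z$ put
\[
N^-=\{\zeta\in Z^*\mid \zeta(n)<0\text{ for all }n\in N\setminus\{0\}\}.
\]
This set is non-empty, open, and closed under sums and positive multiples.

\begin{proposition}\label{supp}
Let $F\subseteq Z$ be a non-empty closed convex set with recession cone $N$. Then $h(\zeta)=\max_{z\in F}\zeta(z)$ exists for all $\zeta\in N^-$, and
\[
F=\{z\mid\zeta(z)\le h(\zeta)\text{ for all }\zeta\in N^-\}.
\]
If $h$ is differentiable at $\zeta\in N^-$, then $\nabla h(\zeta)$ is the point of $F$ at which $\zeta$ is maximal.
\end{proposition}

\begin{proof}
For $\zeta\in N^-$ the sets $\{z\in F\mid\zeta(z)\ge t\}$ contain no ray, so they are compact and the maximum exists. A form that strictly separates a point from $F$ and is bounded above on $F$ is $\le0$ on $N$. After adding a small positive multiple of an element of $N^-$, it lies in $N^-$ and still separates. Finally, if $z$ maximises $\zeta$, then $\zeta'\mapsto h(\zeta')-\zeta'(z)$ is minimal at $\zeta$.
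\end{proof}

\section{Cone homomorphisms and dimension arguments}\label{elem}

\begin{definition}
A \emph{cone homomorphism} on a domain $\Omega$ is a map $\Phi$ from $\CC(\Omega)$ to the closed pointed cones of a vector space such that
\[
\Phi(C\cap C')=\Phi(C)\cap\Phi(C'),\qquad\Phi(C\vee C')=\Phi(C)+\Phi(C').
\]
For such a map, and for non-empty $X\subseteq\Omega$, we always write
\[
N=\Phi(\emptyset),\qquad L(X)=\spn\bigcup_{x\in X}\Phi(x),\qquad W=L(\Omega).
\]
The \emph{dimension} of $\Phi$ is $\dim W$.
\end{definition}

The image of a non-empty polytope $P$ is the sum of the images of its vertices, so $\spn\Phi(P)=L(P)$. Each $C\in\CC(\Omega)$ lies in a polytope contained in $\Omega$, so $\Phi(C)\subseteq W$. Interiors and boundaries of the cones $\Phi(C)$ are taken in $W$.

\begin{proposition}[cf.\ {\cite[Propositions 3.2 and 3.3]{AW}}]\label{nontriv}
Let $\Phi$ be a non-trivial cone homomorphism. Then $\Phi(x)\ne N$ for all $x\in\Omega$, and $\Phi(x)\nsubseteq\Phi(C)$ whenever $x\notin C$.
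\end{proposition}

\begin{proof}
Suppose that $\Phi(x)=N$. Given $y\ne x$, choose $y'\in\Omega$ with $y\in(x,y')$. Then $\Phi(y)\subseteq N+\Phi(y')=\Phi(y')$, whence $\Phi(y)=\Phi(y)\cap\Phi(y')=N$. So all polytopes, and then all bodies, are mapped to $N$, a contradiction. For the second claim note that $\Phi(x)\cap\Phi(C)=N$.
\end{proof}

\begin{lemma}\label{span}
For every cone homomorphism and every $X\subseteq\Omega$ with non-empty interior, $L(X)=W$.
\end{lemma}

\begin{proof}
Choose a domain $B\subseteq\Omega$ with $\dim L(B)$ minimal. It suffices to prove $L(B)=W$. By minimality, $L(P)=L(B)$ for every $c$-simplex $P\subseteq B$.

Let $x\in\Omega$ and $q\in\Phi(x)$. Choose $b_1,b_2\in B$ not collinear with $x$, and $y_i\in\Omega$ with $x\in(b_i,y_i)$. Then $y_1\ne y_2$, and $q=q_i+r_i$ with $q_i\in\Phi(y_i)$ and $r_i\in L(B)$. Choose $m\in B$ off the line $y_1y_2$. Since $[y_1,m]\cap[y_2,m]=\{m\}$, a sufficiently small $c$-simplex $P$ around $m$ satisfies
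\[
P':=(y_1\vee P)\cap(y_2\vee P)\subseteq B.
\]
Let $p\in\relint\Phi(P)$. For large $t$ both vectors $r_i+tp$ lie in $\Phi(P)$. Hence
\[
q+tp\in\Phi(y_1\vee P)\cap\Phi(y_2\vee P)=\Phi(P')\subseteq L(B),
\]
and so $q\in L(B)$.
\end{proof}

The next proof adapts that of \cite[Lemma 3.8]{AW}.

\begin{lemma}\label{small}
Let $\Phi$ be a non-trivial cone homomorphism with $\dim W\le c+1$. Then $\dim W=c+1$, $N=\{0\}$, and every $\Phi(x)$ is a ray.
\end{lemma}

\begin{proof}
Let $C\subseteq\Omega$ be a simplex with $0\le\dim C\le c-2$. Choose uncountably many $y\in\Omega\setminus\aff C$ for which the flats $\aff(y\vee C)$ are distinct. Any two of the cones $\Phi(y\vee C)$ intersect in the closed cone $\Phi(C)$, and by Proposition \ref{nontriv} none is contained in it. By Proposition \ref{count}, a given subspace is the span of at most countably many of them. Hence $L(C)\subsetneq L(y\vee C)\subsetneq W$ for some $y$.

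Starting at $C=\{x\}$ and doing this $c-1$ times, we get a chain of $c$ strict inclusions from $L(x)$ to $W$. Thus $\dim L(x)\le\dim W-c\le1$. As $\Phi(x)$ is pointed and $N\subsetneq\Phi(x)$, the claims follow.
\end{proof}

\section{The main theorem}\label{secmain}

\begin{definition}\label{data}
\emph{Admissible data} in $\E^d$ consist of a non-empty convex body $Q\subseteq\E^d$, an integer $k\ge1$, affine functions $\lambda_1,\dots,\lambda_k:\aff Q\to\R$ and linear maps $A_1,\dots,A_k:\E^c\to\E^d$ such that
\begin{enumerate}
\item[(i)] each $\lambda_i$ is non-negative on $Q$ and not identically zero;
\item[(ii)] at each extreme point of $Q$ at most one $\lambda_i$ is non-zero;
\item[(iii)] the map $(q,y_1,\dots,y_k)\mapsto q+\sum_iA_iy_i$ is injective on $\aff Q\times(\E^c)^k$.
\end{enumerate}
The map \emph{associated} with these data is
\begin{equation}\label{formula}
\begin{aligned}
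\Phi(C)&=\Big\{q+\sum_{i=1}^k\lambda_i(q)A_ix_i\;\Big|\;q\in Q,\ x_1,\dots,x_k\in C\Big\}\quad(C\ne\emptyset),\\
\Phi(\emptyset)&=\{q\in Q\mid\lambda_1(q)=\dots=\lambda_k(q)=0\}.
\end{aligned}
\end{equation}
\end{definition}

\begin{proposition}\label{suff}
The map associated with admissible data is a non-trivial homomorphism $\CC(\E^c)\to\CC(\E^d)$.
\end{proposition}

\begin{proof}
In the coordinates provided by (iii) we have, also for $C=\emptyset$,
\begin{equation}\label{coord}
\Phi(C)=\{(q,y_1,\dots,y_k)\mid q\in Q,\ (y_i,\lambda_i(q))\in\hat C\text{ for all }i\}.
\end{equation}
So the compact set $\Phi(C)$ is convex, and $\Phi$ preserves intersections and inclusions. It remains to show $\Phi(C\vee C')\subseteq\Phi(C)\vee\Phi(C')$ for non-empty $C,C'$.

Fix $x_1,\dots,x_k\in C\vee C'$. The point $q+\sum_i\lambda_i(q)A_ix_i$ depends affinely on $q$, so we need only consider extreme points $q$ of $Q$. By (ii) the point then equals $q+\lambda_j(q)A_jx_j$ for some $j$. This is an affine function of $x_j$ that maps $C$ into $\Phi(C)$ and $C'$ into $\Phi(C')$. Hence the point lies in $\Phi(C)\vee\Phi(C')$. Finally, $\Phi(0)=Q\ne\Phi(\emptyset)$ by (i).
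\end{proof}

\begin{theorem}\label{main}
Let $c\ge2$, let $d$ be arbitrary and let $\Phi:\CC(\E^c)\to\CC(\E^d)$ be a map. The following statements are equivalent.
\begin{enumerate}
\item[(A)] $\Phi$ is a non-trivial homomorphism of lattices.
\item[(B)] $\Phi$ is given by \eqref{formula} for some admissible data in $\E^d$.
\end{enumerate}
The data are unique up to a permutation of the indices and replacements of $(\lambda_i,A_i)$ by $(t_i\lambda_i,t_i^{-1}A_i)$ with $t_i>0$.
\end{theorem}

The theorem rests on the following lemma, which is proved in Section \ref{secglobal}.

\begin{lemma}\label{normal}
Let $\Phi$ be a non-trivial cone homomorphism on $\E^c$. Then there are $k\ge1$, a linear identification $W=V^k\oplus Z$ and a cone $\Gamma\subseteq\R_+^k\times Z$ that projects onto $\R_+^k$, such that for all $C\in\CC(\E^c)$
\begin{equation}\label{nf}
\Phi(C)=\{(u_1,\dots,u_k,z)\mid u_1,\dots,u_k\in\hat C,\ (\one(u_1),\dots,\one(u_k),z)\in\Gamma\}.
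\end{equation}
Every element of $\Gamma$ is a sum of elements $(\delta,z)\in\Gamma$ in which $\delta$ has at most one non-zero coordinate.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{suff} shows that (B) implies (A). Assume (A), and apply Lemma \ref{normal} to the cone homomorphism $C\mapsto\widehat{\Phi(C)}$, for which $W\subseteq\E^d\times\R$. Put $Q=\Phi(0)$. Then
\[
\hat Q=\{(\delta_1\hat0,\dots,\delta_k\hat0,z)\mid(\delta,z)\in\Gamma\}.
\]
For $q\in\aff Q$ let $\lambda_i(q)$ be the coordinate $\delta_i$ of $\hat q$. The two stated properties of $\Gamma$ give $Q\neq\emptyset$ and conditions (i) and (ii).

Let $\iota_i(x)\in W$ have $i$-th component $(x,0)\in V$ and all other components zero. By \eqref{nf}, for $C\ne\emptyset$ the cone $\widehat{\Phi(C)}$ consists of the non-negative multiples of the vectors
\[
\hat q+\sum_i\lambda_i(q)\iota_i(x_i)\qquad(q\in Q,\ x_i\in C).
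\]
Fix $i$ and $q\in Q$ with $\lambda_i(q)>0$. As a vector of $\E^d\times\R$, $\hat q+\lambda_i(q)\iota_i(x)$ has non-negative last coordinate for every $x\in\E^c$. Hence $\iota_i(x)=(A_ix,0)$ with $A_i:\E^c\to\E^d$ linear. This gives the first line of \eqref{formula}, and the second is \eqref{nf} for $C=\emptyset$. Condition (iii) holds because the $\iota_i$ are injective and the sum of $\spn\hat Q$ and their ranges is direct.

For uniqueness, note that $Q=\Phi(0)$ is determined by $\Phi$. Let $s:\E^c\to\E^d$ be affine with $s(x)\in\Phi(x)$ for all $x$. Its $q$-coordinate in \eqref{coord} is affine and bounded, hence constant. So $s(x)=q+T(q)x$, where $q=s(0)$ and $T(q)=\sum_i\lambda_i(q)A_i$. Therefore $\Phi$ determines $T$. The $A_i$ are linearly independent by (iii), and by (i) and (ii) they generate the same cone as $T(Q)$. Thus $T$ determines the rays $\R_+A_i$, and a choice of the $A_i$ on these rays determines the $\lambda_i$.
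\end{proof}

\begin{corollary}\label{cor}
Let $\Phi:\CC(\E^c)\to\CC(\E^d)$ be a non-trivial homomorphism with data as above, and let $m=\dim Q$.
\begin{enumerate}
\item[(a)] $\dim\Phi(C)=m+k\dim C$ for every non-empty $C$.
\item[(b)] The pairs $(k,m)$ that occur are exactly those with $k\ge1$ and $k-1\le m\le d-kc$.
\item[(c)] $\Phi$ is injective, and on non-empty bodies it is Lipschitz continuous in the Hausdorff metric.
\item[(d)] $\Phi(C)=\bigcup_{x\in C}\Phi(x)$ holds for all non-empty $C$ if and only if $k=1$. This is the case for every $\Phi$ if and only if $d\le2c$.
\end{enumerate}
\end{corollary}

\begin{proof}
Over $q\in\relint Q$ all $\lambda_i(q)$ are positive, and the fibre of \eqref{coord} is $\prod_i\lambda_i(q)C$. This gives (a) and injectivity. It also shows that the identity in (d) fails for $k\ge2$, while for $k=1$ the identity is clear from \eqref{formula}. A Lipschitz constant is $\max_{q\in Q}\sum_i\lambda_i(q)\|A_i\|$.

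By (iii), $m+kc\le d$. Extreme points $q_i$ with $\lambda_i(q_i)>0$ are affinely independent by (ii), so $m\ge k-1$. Conversely, each pair in (b) is realised by an $m$-simplex and $k$ of its barycentric coordinates. By (b), $k\ge2$ is possible exactly if $d\ge2c+1$.
\end{proof}

\begin{remark}
For $d=c$, part (b) forces $k=1$ and $m=0$, which is Gruber's theorem. For $d=c+1$ it forces $k=1$ and $m\le1$. If $m=0$, then $\Phi$ is induced by an affine embedding. If $Q=[q_0,q_1]$, we may assume $\lambda_1(q_1)=1$ and $\gamma:=\lambda_1(q_0)\in[0,1]$. The cases $\gamma=0$, $\gamma=1$ and $0<\gamma<1$ are the pyramids, prisms and truncated pyramids of \cite{AW}. In particular, their list is also complete for $c=2$.
\end{remark}

\section{Homomorphisms that admit a chart}\label{secchart}

Let $\Phi$ be a cone homomorphism on a domain $\Omega$.

\begin{definition}
A \emph{selection} of $\Phi$ on a domain $B\subseteq\Omega$ is a linear map $\sigma:V\to W$ with $\sigma\hat x\in\Phi(x)$ for all $x\in B$. We denote by $S(B)$ the span of the ranges of all selections on $B$.
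\end{definition}

\begin{definition}
A \emph{chart} of $\Phi$ consists of a domain $B\subseteq\Omega$, a vector space $M$ and a linear surjection $\pi:W\to V\otimes M$ such that
\begin{enumerate}
\item[(C1)] $L(x)=\pi^{-1}(\hat x\otimes M)$ for all $x\in B$;
\item[(C2)] $\Phi(x)\cap\inter\Phi(P)\ne\emptyset$ for every $c$-simplex $P\subseteq B$ and all $x\in\inter P$.
\end{enumerate}
Given a chart, put $Z=\ker\pi$ and choose an identification $W=(V\otimes M)\oplus Z$ under which $\pi$ is the first projection. For $y\in\Omega$ and $\delta\in M$ let
\[
F(y,\delta)=\{z\in Z\mid(\hat y\otimes\delta,z)\in\Phi(y)\}.
\]
\end{definition}

A chart concerns only the possibly small set $B$, but it controls $\Phi$ on all of $\Omega$.

\begin{lemma}\label{fibres}
If $\Phi$ has a chart, then the following hold.
\begin{enumerate}
\item[(a)] There is a cone $D$ spanning $M$ such that $\pi\Phi(y)=\hat y\otimes D$ for all $y\in\Omega$.
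\item[(b)] $N\subseteq Z$, and for $y\in\Omega$, $\delta\in D$ the closed convex set $F(y,\delta)$ has recession cone $N$.
\item[(c)] For $\delta\in D$ and $\zeta\in N^-$, the function $h(y,\delta,\zeta)=\max_{z\in F(y,\delta)}\zeta(z)$ is affine in $y\in\Omega$.
\item[(d)] $S(\Omega)=W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y\in\Omega$, $q\in\Phi(y)$ and $x\in B\setminus\{y\}$. Take a $c$-simplex $P\subseteq B$ with $x\in\inter P$, and $p\in\Phi(x)\cap\inter\Phi(P)$. For large $t$,
\[
q+tp\in\Phi(P)\cap\Phi([x,y])=\Phi(P\cap[x,y]).
\]
The endpoints of $P\cap[x,y]$ lie in $B$, so (C1) gives $\pi q\in\spn(\hat x,\hat y)\otimes M$. Using two points $x$ that are not collinear with $y$, we obtain $\pi q\in\hat y\otimes M$.

Now let $y\ne y'$ in $\Omega$ and $x=\alpha y+\alpha'y'$, where $\alpha,\alpha'>0$ and $\alpha+\alpha'=1$. As $\hat y$ and $\hat y'$ are linearly independent and $\Phi([y,y'])=\Phi(y)+\Phi(y')$,
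\begin{equation}\label{conv}
F(x,\delta)\subseteq\{z\mid(\hat x\otimes\delta,z)\in\Phi([y,y'])\}=\alpha F(y,\delta)+\alpha'F(y',\delta).
\end{equation}
So $F(x,\delta)\ne\emptyset$ implies $F(y,\delta)\ne\emptyset$. Since $\Omega$ is open, any two distinct points can play the roles of $x$ and $y$. Thus $D=\{\delta\mid F(y,\delta)\ne\emptyset\}$ does not depend on $y$. It spans $M$ by (C1).

(b) Fix $x_0\in B$. Call a line through $x_0$ \emph{good} if
\[
\Phi([y,y'])\cap L(x_0)=\Phi(x_0)
\]
for all $y,y'\in\Omega$ on that line with $x_0\in(y,y')$. On each line that is not good pick a segment violating this equation. The resulting cones $\Phi([y,y'])\cap L(x_0)$ have interior points in $L(x_0)$, intersect pairwise in the closed cone $\Phi(x_0)$, and are not contained in it. By Proposition \ref{count}, all but countably many lines through $x_0$ are good.

Let $\Omega_0$ be the set of points of $\Omega\setminus\{x_0\}$ on good lines. A line that misses $x_0$ contains only countably many points of $\Omega\setminus\Omega_0$. Hence every point of $\Omega\setminus\{x_0\}$ lies between two points of $\Omega_0$, and clearly so does $x_0$. By (C1), equality holds in \eqref{conv} whenever $x=x_0$ and $y\in\Omega_0$.

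For $y\ne y'$, part (a) gives $N=\Phi(y)\cap\Phi(y')\subseteq Z$. So $N\subseteq F(y,0)$. If $y\in\Omega_0$, the equality in \eqref{conv} yields $F(y,0)\subseteq F(x_0,0)$, and thus $F(y,0)\subseteq\Phi(y)\cap\Phi(x_0)=N$. By \eqref{conv} this extends to all $y\in\Omega$. Hence $\Phi(y)\cap Z=N$, and this is the recession cone of every non-empty section of the closed cone $\Phi(y)$ by a translate of $Z$.

(c) By Proposition \ref{supp} and \eqref{conv}, $h(\cdot,\delta,\zeta)$ is finite and convex. Subtracting an affine function that supports it at $x_0$ leaves a convex function $g\ge0$ with $g(x_0)=0$. The equality in \eqref{conv} shows that $g=0$ on $\Omega_0$. By convexity, $g=0$ on $\conv\Omega_0=\Omega$.

(d) For $n\in N$ the map $u\mapsto\one(u)n$ is a selection, so $N\subseteq S(\Omega)$. Fix $\delta\in D$ and a $c$-simplex in $\Omega$ with vertices $v_i$ and barycentric coordinates $a_i$. By (c),
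\[
h(y,\delta,\cdot)=\sum_{i=0}^ca_i(y)\,h(v_i,\delta,\cdot)\qquad(y\in\Omega).
\]
Convex functions are differentiable almost everywhere, so the set $\Delta\subseteq N^-$ on which all $h(v_i,\delta,\cdot)$ are differentiable is dense in $N^-$. For $\zeta\in\Delta$ the gradient $z_\zeta(y)$ of $h(y,\delta,\cdot)$ at $\zeta$ exists and is affine in $y$. It lies in $F(y,\delta)$ by Proposition \ref{supp}. Hence $\hat y\mapsto(\hat y\otimes\delta,z_\zeta(y))$ defines a selection on $\Omega$.

The closed convex hull of $\{z_\zeta(y)\mid\zeta\in\Delta\}+N$ is contained in $F(y,\delta)$ and has recession cone $N$. Its support function agrees with $h(y,\delta,\cdot)$ on $\Delta$, and by continuity on $N^-$. By Proposition \ref{supp} it equals $F(y,\delta)$. Thus $\{\hat y\otimes\delta\}\times F(y,\delta)\subseteq S(\Omega)$. As $\delta$ was arbitrary, $\Phi(y)\subseteq S(\Omega)$ for all $y$.
\end{proof}

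\section{Existence of charts}\label{secexist}

\begin{lemma}\label{exist}
Every cone homomorphism on every domain has a chart.
\end{lemma}

\begin{proof}
We use induction on $\dim W$, for all domains at once. A trivial $\Phi$ has a chart with $M=\{0\}$. If $\Phi$ is non-trivial and $\dim W\le c+1$, then Lemma \ref{small} and Proposition \ref{net} give a $c$-simplex $P$ and a linear bijection $\sigma:V\to W$ with $\Phi(x)=\R_+\sigma\hat x$ on $P$. In this case $B=\inter P$, $M=\R$ and $\pi=\sigma^{-1}$ form a chart.

Assume now that $\dim W>c+1$ and that the lemma holds in smaller dimensions. Choose a domain $B\subseteq\Omega$ with $\dim S(B)$ maximal, and put $Y=S(B)$. Selections can be restricted, so
\begin{equation}\label{maxY}
S(B')=Y\quad\text{for every domain }B'\subseteq B.
\end{equation}
Let $\Sigma$ be the cone of selections on $B$, and fix $\sigma_0\in\relint\Sigma$. (We do not exclude $\Sigma=\{0\}$.) For non-empty $X\subseteq B$ put
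\[
Y(X)=\spn\{\sigma\hat x\mid\sigma\in\Sigma,\ x\in X\}\subseteq L(X).
\]
This space depends only on $\aff X$, and it equals $Y$ if $\aff X=\E^c$. Finally let
\[
\Psi(C)=\Phi(C)+Y .
\]
All points and polytopes of $\E^c$ considered in the following six steps lie in $B$.

\medskip\noindent
(1) \emph{Every $c$-simplex $P$ has a facet $G$ with $L(G)+Y=W$.}

Let $v_0,\dots,v_c$ be the vertices, $G_i$ the facet opposite $v_i$, and $a_i$ the barycentric coordinates. For small $\varepsilon>0$ the simplices
\[
P_i=\{x\in\E^c\mid a_i(x)\ge0,\ a_j(x)\ge-\varepsilon\text{ for }j\ne i\}
\]
lie in $B$. They satisfy $v_i\in\inter P_i$ and $\bigcap_iP_i=P$.

Let $w$ be a boundary point of $\Phi(P)=\bigcap_i\Phi(P_i)$. Then $w$ is a boundary point of some $\Phi(P_i)$. So there is a linear form $\xi\ne0$ on $W$ with $\xi\ge0$ on $\Phi(P_i)$ and $\xi(w)=0$. Write $w=w'+w''$ with $w'\in\Phi(G_i)$ and $w''\in\Phi(v_i)$. Then $\xi(w'')=0$. Since $\xi\geq0$ on $\Phi(P_i)$, the map
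\[
C\longmapsto\Phi(C)\cap\ker\xi
\]
is a cone homomorphism on $\inter P_i$, and its dimension is smaller than that of $\Phi$. By induction and Lemma \ref{fibres}(d), its values lie in the span of the ranges of its selections. These are also selections of $\Phi$, so $w''\in Y$ by \eqref{maxY}. We have shown that
\[
\partial\Phi(P)\subseteq\bigcup_{i=0}^c\big(L(G_i)+Y\big).
\]
Suppose that each of these $c+1$ subspaces lies in a linear hyperplane $H_i$ of $W$. By Lemma \ref{span} there is a point $p\in\inter\Phi(P)$ outside all $H_i$. As $\dim W>c+1$, there is a vector $n\ne0$ in $\bigcap_iH_i$. The line $p+\R n$ misses $\partial\Phi(P)$, so it lies in $\Phi(P)$. This contradicts pointedness.

\medskip\noindent
(2) Say that polytopes $C,C'$ \emph{cross} if their relative interiors meet and $\aff(C\cup C')=\E^c$. \emph{If they cross and $p\in\Phi(C)\cap\Psi(C')$, then}
\begin{equation}\label{transport}
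p+r\in\Phi(C\cap C')\quad\text{\emph{for some} }r\in\Phi(C)\cap Y(C).
\end{equation}
\emph{Consequently $\Psi(C)\cap\Psi(C')=\Psi(C\cap C')$.}

Let $x\in\relint C\cap\relint C'$. We claim that every $b\in Y(C)$ satisfies $b+t\sigma_0\hat x\in\Phi(C)$ for all large $t$. It is enough to check this for $b=\sigma\hat y$ with $\sigma\in\spn\Sigma$ and $y\in C$. Choose $s$ with $\sigma+s\sigma_0\in\Sigma$. Then
\[
\sigma\hat y+t\sigma_0\hat x=(\sigma+s\sigma_0)\hat y+\sigma_0(t\hat x-s\hat y),
\]
and $t\hat x-s\hat y\in\hat C$ for large $t$. This proves the claim, which holds equally for $C'$.

Since $Y=Y(C)+Y(C')$, we can write $p+b=p'+b'$ with $p'\in\Phi(C')$, $b\in Y(C)$ and $b'\in Y(C')$. Adding $t\sigma_0\hat x$ to both sides, with $t$ large, gives \eqref{transport} for $r=b+t\sigma_0\hat x$.

\medskip\noindent
(3) \emph{$\inter\Psi(x)\ne\emptyset$ for uncountably many $x$.}

Call a hyperplane $E$ that meets $B$ \emph{thick} if $L(E\cap B)+Y=W$. The other hyperplanes cannot be dense among those meeting $B$. Otherwise a small perturbation of the facets of a simplex would contradict (1). Hence there is a hyperplane $E_0$ meeting $B$ such that all hyperplanes near $E_0$ are thick.

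Let $x$ be any of the uncountably many points of $E_0\cap B$. Extend a normal $n_0$ of $E_0$ to a basis $n_0,\dots,n_{c-1}$ of $\E^c$, and let $E_t$ be the hyperplane through $x$ with normal $\sum_jt^jn_j$. Any $c$ of these normals are independent, by Vandermonde's determinant. For each small $t>0$ choose a $(c-1)$-dimensional polytope $C_t\subseteq E_t\cap B$ with $x\in\relint C_t$ and $L(C_t)=L(E_t\cap B)$. Then $\inter\Psi(C_t)\ne\emptyset$.

The topology of $W$ has a countable base. So there are distinct $t_1,\dots,t_c$ such that the cones $\Psi(C_{t_j})$ contain a common non-empty open set. For $1\le j<c$ the polytopes $C_{t_1}\cap\dots\cap C_{t_j}$ and $C_{t_{j+1}}$ cross. By (2), the open set lies in $\Psi(C_{t_1}\cap\dots\cap C_{t_c})=\Psi(x)$.

\medskip\noindent
(4) \emph{For every $y$, $\relint\Phi(y)$ is contained in $\Psi_0:=\bigcap_{m\in B}\Psi(m)$.}

Let $y\ne y'$ and let $m$ be off the line $yy'$. There are a segment containing $y$ and a $(c-1)$-dimensional polytope containing $y'$ that cross and have intersection $\{m\}$. By (2),
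\[
\Psi(y)\cap\Psi(y')\subseteq\Psi(m).
\]
If $m\ne y$ is on the line $yy'$, choose $m'$ off that line. Then $\Psi(y)\cap\Psi(y')\subseteq\Psi(y)\cap\Psi(m')\subseteq\Psi(m)$. Hence
\[
\Psi(y)\cap\Psi(y')=\Psi_0\qquad(y\ne y').
\]
By (3) and second countability, two of the cones $\Psi(x)$ share an interior point. So $\Psi_0$, and with it every $\Psi(y)$, has interior points. Proposition \ref{count} gives $\Psi(y)\subseteq\cl\Psi_0$ for all but countably many $y$. There are in fact no exceptions: each $y$ lies between two non-exceptional points $y_1,y_2$, and $\Psi(y)\subseteq\Psi(y_1)+\Psi(y_2)$. Therefore
\[
\relint\Phi(y)\subseteq\relint\Phi(y)+Y=\inter\Psi(y)\subseteq\inter\cl\Psi_0\subseteq\Psi_0 .
\]

\medskip\noindent
(5) \emph{For sets $X\subseteq B$, polytopes $C$, flats $E,E'$ and points $x\in B$,}
\begin{align}
L(X)&=L(x)+Y(X)&&\text{if }x\in X,\label{LY}\\
\Phi(x)\cap\relint\Phi(C)&\ne\emptyset&&\text{if }x\in\relint C,\label{reg}\\
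L(E\cap B)\cap L(E'\cap B)&=L(x)&&\text{if }E\cap E'=\{x\}.\label{mod}
\end{align}

Let $x\in(y,y')$ and $q\in\relint\Phi(y)$. Take a $(c-1)$-dimensional polytope $C'$ that crosses $[y,y']$ with intersection $\{x\}$. By (4), $q\in\Psi(C')$. So \eqref{transport} gives
\begin{equation}\label{ext}
q+r\in\Phi(x)\quad\text{for some }r\in\Phi([y,y'])\cap Y([y,y']).
\end{equation}
Hence $L(y)\subseteq L(x)+Y(\{x,y\})$, which proves \eqref{LY}.

For \eqref{reg} we may assume that $C$ is not a point. Apply \eqref{ext} to every vertex $y$ of $C$, with $y'\in C$, and add the results. The vectors $q$ add up to a point of $\relint\Phi(C)$ and the vectors $r$ to a point of $\Phi(C)$. So the total lies in $\Phi(x)\cap\relint\Phi(C)$.

For \eqref{mod}, choose polytopes $C,C'$ with affine hulls $E,E'$ and with $x$ in their relative interiors. By \eqref{LY}, $L(C)=L(E\cap B)$ and $L(C')=L(E'\cap B)$. Adding two points supplied by \eqref{reg}, we get $p\in\Phi(x)\cap\relint\Phi(C)\cap\relint\Phi(C')$. If $w\in L(C)\cap L(C')$, then $w+tp\in\Phi(C)\cap\Phi(C')=\Phi(x)$ for large $t$. Thus $w\in L(x)$.

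\medskip\noindent
(6) \emph{Construction of the chart.}

Put $Z=\bigcap_{m\in B}L(m)$. If $y\neq y'$ and $m$ is off the line $yy'$, then \eqref{mod} for the lines $ym$ and $y'm$ gives $L(y)\cap L(y')\subseteq L(m)$. As in (4), it follows that
\begin{equation}\label{Z}
L(y)\cap L(y')=Z\qquad(y\ne y').
\end{equation}
Let $v_0,\dots,v_c$ be affinely independent. Fix $i\neq l$, and apply \eqref{mod} to the line $v_iv_l$ and the hyperplane through the points $v_j$, $j\ne i$. This gives $L(v_i)\cap\sum_{j\ne i}L(v_j)\subseteq L(v_i)\cap L(v_l)=Z$. Together with Lemma \ref{span} we obtain
\begin{equation}\label{direct}
W/Z=\bigoplus_{i=0}^cL(v_i)/Z .
\end{equation}
Let $M$ be the space of linear maps $V\to W/Z$ induced by the elements of $\spn\Sigma$, and consider the evaluation map
\[
\epsilon:V\otimes M\to W/Z,\qquad u\otimes\delta\mapsto\delta(u).
\]
Clearly $\epsilon(\hat y\otimes M)\subseteq L(y)/Z$ for $y\in B$. By \eqref{LY}, $W=L(v_0)+Y$, so
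\[
W/Z=L(v_0)/Z+\sum_{i=1}^c\epsilon(\hat v_i\otimes M).
\]
Comparison with \eqref{direct} shows that $\epsilon(\hat v_1\otimes M)=L(v_1)/Z$. Any point of $B$ can serve as $v_1$, so
\begin{equation}\label{C1}
\epsilon(\hat y\otimes M)=L(y)/Z\qquad(y\in B).
\end{equation}
In particular $\epsilon$ is surjective.

Suppose that $\delta\in M$ and $\delta(\hat y)=0$ for some $y\in B$. If $y\in(x,x')$, then $\delta(\hat x)$ is a multiple of $\delta(\hat x')$, so $\delta(\hat x)=0$ by \eqref{Z}. As $x\in B\setminus\{y\}$ is arbitrary, $\delta=0$. Now if $\epsilon(\sum_i\hat v_i\otimes\delta_i)=0$, then all $\delta_i(\hat v_i)$ vanish by \eqref{direct}, and hence all $\delta_i$ vanish. Thus $\epsilon$ is bijective.

Let $\pi$ be the quotient map $W\to W/Z$ followed by $\epsilon^{-1}$. Then \eqref{C1} gives (C1). Condition (C2) follows from \eqref{reg} and Lemma \ref{span}.
\end{proof}

\section{The case of the whole space}\label{secglobal}

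\begin{proof}[Proof of Lemma \ref{normal}]
By Lemma \ref{exist}, $\Phi$ has a chart. We use Lemma \ref{fibres} and its notation, with $\Omega=\E^c$.

\medskip\noindent
(1) \emph{The identification $W=(V\otimes M)\oplus Z$ can be chosen so that $F(y,\delta)$ does not depend on $y$.}

For $\delta\in D$ and $\zeta\in N^-$, the function
\[
g(y,\delta,\zeta)=h(y,\delta,\zeta)-h(0,\delta,\zeta)=\lim_{t\to\infty}t^{-1}h(ty,\delta,\zeta)
\]
is linear in $y$. The function $h$ is positively homogeneous in each of $\delta$ and $\zeta$, superadditive in $\delta$ and subadditive in $\zeta$. The limit $g$ inherits these properties. Replacing $y$ by $-y$ shows that $-g$ has them too. So $g$ is additive in $\delta$ and in $\zeta$. As $D-D=M$ and $N^--N^-=Z^*$, it extends to a trilinear form on $\E^c\times M\times Z^*$.

Hence there is a linear map $\beta:V\otimes M\to Z$ with $g(y,\delta,\zeta)=\zeta(\beta(\hat y\otimes\delta))$. By Proposition \ref{supp}, $F(y,\delta)=F(0,\delta)+\beta(\hat y\otimes\delta)$. The change of coordinates $(U,z)\mapsto(U,z-\beta(U))$ proves the claim.

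We now write $F(\delta)$ for $F(y,\delta)$ and put $\Gamma=\{(\delta,z)\mid z\in F(\delta)\}$. This is a closed cone that projects onto $D$. By (C1) it has interior points in $M\times Z$. For $\gamma=(\delta,z)\in M\times Z$ let $\langle y,\gamma\rangle=(\hat y\otimes\delta,z)$. Then
\begin{equation}\label{points}
\Phi(y)=\{\langle y,\gamma\rangle\mid\gamma\in\Gamma\}\qquad(y\in\E^c).
\end{equation}
For an affine function $a$ and $U\in V\otimes M$ we write $a(U)=(a\otimes\mathrm{id})U\in M$.

\medskip\noindent
(2) \emph{Let $P=\{a_1\ge0,\dots,a_n\ge0\}$ be a $c$-dimensional polytope, where the $a_j$ are non-constant affine functions. Then}
\begin{equation}\label{poly}
\Phi(P)=\{(U,z)\mid(\one(U),z)\in\Gamma,\ a_j(U)\in\cl D\text{ for all }j\}.
\end{equation}

The inclusion $\subseteq$ follows from \eqref{points}. Let $w=(U,z)$ belong to the right-hand side. Since $\Phi(P)$ is closed, we may add to $w$ an arbitrarily small positive multiple of a vector $\langle x,\gamma'\rangle$ with $x\in\inter P$ and $\gamma'\in\inter\Gamma$. So we can assume that $\gamma:=(\one(U),z)\in\inter\Gamma$ and that all $a_j(U)$ lie in $D$.

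Fix $j$. Choose a point $o$ and a basis $b_1,\dots,b_c$ of $\E^c$ such that $a_j(o+\sum_it_ib_i)=t_1$. Write
\[
U=\hat o\otimes\one(U)+\sum_{i=1}^c(b_i,0)\otimes\mu_i .
\]
Then $\mu_1=a_j(U)\in D$, so there is $\gamma_1=(\mu_1,z_1)\in\Gamma$. Put $\gamma_i=(\mu_i,0)$ for $i\ge2$. For every $R>0$,
\[
w=\Big\langle o,\frac\gamma c-\frac{\gamma_1}R\Big\rangle+\Big\langle o+Rb_1,\frac{\gamma_1}R\Big\rangle+\sum_{i=2}^c\sum_{\pm}\Big\langle o\pm Rb_i,\frac\gamma{2c}\pm\frac{\gamma_i}{2R}\Big\rangle .
\]
For large $R$ all second entries lie in $\Gamma$, and all first entries satisfy $a_j\ge0$. Thus $w\in\Phi(C_j)$ for a polytope $C_j\subseteq\{a_j\ge0\}$. Hence $w\in\Phi(\bigcap_jC_j)\subseteq\Phi(P)$.

\medskip\noindent
(3) \emph{The cone $D$ is closed and pointed, and}
\begin{equation}\label{add}
F(\delta+\delta')=F(\delta)+F(\delta')\qquad(\delta,\delta'\in D).
\end{equation}

Let $P$ be a $c$-simplex with vertices $v_0,\dots,v_c$. Let $\delta,\delta'\in\cl D$ and $z\in F(\delta+\delta')$. By \eqref{poly}, applied with the barycentric coordinates,
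\[
(\hat v_0\otimes\delta+\hat v_1\otimes\delta',z)\in\Phi(P)=\Phi(v_0)+\dots+\Phi(v_c).
\]
The $\hat v_i$ are linearly independent, so $\delta,\delta'\in D$ and $z\in F(\delta)+F(\delta')+N=F(\delta)+F(\delta')$. This proves \eqref{add}, the other inclusion being clear. If $\delta\in\cl D$ and $\delta'\in\inter D$, then $F(\delta+\delta')\ne\emptyset$, so the same argument gives $\delta\in D$.

Suppose that $(\delta,z),(-\delta,z')\in\Gamma$, and let $x\ne y$. The vector $((\hat x-\hat y)\otimes\delta,z+z')$ lies in the image of every translate of $[x,y]$. Two such translates are disjoint, so the vector lies in $N\subseteq Z$. Hence $\delta=0$.

\medskip\noindent
(4) \emph{The cone $D$ is generated by a basis of $M$.}

Suppose that $\delta:=\delta_1+\delta_1'=\delta_2+\delta_2'$ with all four summands in $D$. Let $b_1,b_2$ be the first two standard basis vectors of $\E^c$, let $z\in F(\delta)$, and put
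\[
U=\hat0\otimes\delta+(b_1,0)\otimes\delta_1+(b_2,0)\otimes\delta_2 .
\]
By \eqref{poly}, $(U,z)\in\Phi([0,1]^c)$. So $U=\sum_v\hat v\otimes\delta_v$ with $\delta_v\in D$, where $v$ runs through the vertices of the cube. For $r,s\in\{0,1\}$ let $\eta_{rs}\in D$ be the sum of the $\delta_v$ over those $v$ whose first two coordinates are $r,s$. Then
\[
\delta_1=\eta_{11}+\eta_{10},\quad\delta_1'=\eta_{01}+\eta_{00},\quad\delta_2=\eta_{11}+\eta_{01},\quad\delta_2'=\eta_{10}+\eta_{00}.
\]
This is the Riesz refinement property, and the rest of the argument is classical. Order $M$ by $D$. By refinement and induction, an element of $D$ below a finite sum of elements of $D$ is a sum of elements of $D$ below the respective summands.

Choose one generator on each extreme ray of $D$. As $D$ is closed and pointed, these vectors generate $D$. A non-trivial linear relation among them would have the form $\sum_{i\in I}t_ie_i=\sum_{j\in J}t_je_j$, with positive coefficients and with $I,J$ disjoint and non-empty. For $i\in I$ we could then write $t_ie_i=\sum_{j\in J}\eta_j$ with $0\le\eta_j\le t_je_j$. Each $\eta_j$ would lie on two different extreme rays and so be zero, which is absurd. The generators therefore form a basis.

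\medskip\noindent
(5) \emph{Conclusion.}

Identify $M=\R^k$, $D=\R_+^k$ and $V\otimes M=V^k$, and let $e_1,\dots,e_k$ be the standard basis. We have $k\ge1$, since otherwise $\Phi(y)=F(0)=N$ for all $y$. By \eqref{add}, every $(\delta,z)\in\Gamma$ can be written as
\begin{equation}\label{split}
(\delta,z)=\sum_{i=1}^k(\delta_ie_i,z_i),\qquad(\delta_ie_i,z_i)\in\Gamma .
\end{equation}
This is the last assertion of the lemma.

For $c$-dimensional polytopes, \eqref{poly} is the same as \eqref{nf}. For any $C$, including $\emptyset$, the cone $\hat C$ is the intersection of the cones $\hat P$ over all $c$-dimensional polytopes $P\supseteq C$. This gives $\subseteq$ in \eqref{nf}.

Conversely, let $w$ belong to the right-hand side of \eqref{nf}. If $C=\emptyset$, then $w\in F(0)=N$. Otherwise $w=(\delta_1\hat x_1,\dots,\delta_k\hat x_k,z)$ with $x_i\in C$ and $(\delta,z)\in\Gamma$. By \eqref{split} and \eqref{points},
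\[
w=\sum_i\langle x_i,(\delta_ie_i,z_i)\rangle\in\sum_i\Phi(x_i)\subseteq\Phi(C).
\]
This proves Lemma \ref{normal}, and with it Theorem \ref{main}.
\end{proof}

\section{Applications}\label{secappl}

Allgaier and Weisshaupt \cite[Section 7]{AW} used truncated epigraphs to study homomorphisms from $\CC(\E^c)$, $c\geq3$, to a lattice of convex functions on $\E^c$ with minimum $0$. With Theorem \ref{main} the same device applies to functions of any number of variables. We do not normalise the minimum.

\begin{definition}
For $\kappa>0$ let $\mathcal F_\kappa(\E^n)$ be the set of lower semi-continuous convex functions $f:\E^n\to[0,\kappa]\cup\{+\infty\}$ for which $\dom f=\{f<\infty\}$ is compact. The meet of $f$ and $g$ is $\max(f,g)$, and their join is the largest convex minorant of $\min(f,g)$. Put $e(f)=\{(y,t)\mid f(y)\le t\le\kappa\}$.
\end{definition}

The map $e$ is an isomorphism onto the sublattice of $\CC(\E^{n+1})$ formed by the bodies $K\subseteq\E^n\times[0,\kappa]$ for which $(y,t)\in K$ implies $(y,\kappa)\in K$.

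\begin{theorem}
Let $c\ge2$. A map $\mathcal H:\CC(\E^c)\to\mathcal F_\kappa(\E^n)$ is a non-trivial homomorphism if and only if there are admissible data in $\E^n$, with associated map $\Phi$, and a function $f\in\mathcal F_\kappa(\E^n)$ with $\dom f=Q$, such that
\begin{enumerate}
\item[(a)] at each extreme point $(q,t)$ of $e(f)$ at most one $\lambda_i(q)$ is non-zero;
\item[(b)] $\dom\mathcal H(C)=\Phi(C)$ for all $C$, and $\mathcal H(C)$ has the value $f(q)$ at the point of $\Phi(C)$ with coordinates $(q,y_1,\dots,y_k)$ in \eqref{coord}.
\end{enumerate}
For $n=c$ this means that there are an affine bijection $\phi$ of $\E^c$ and $\alpha\in[0,\kappa]$ such that $\mathcal H(C)$ equals $\alpha$ on $\phi(C)$ and $+\infty$ elsewhere.
\end{theorem}

\begin{proof}
Given (a) and (b), the body $e(f)$, the functions $(q,t)\mapsto\lambda_i(q)$ and the maps $x\mapsto(A_ix,0)$ are admissible data in $\E^{n+1}$. Their associated map is $e\circ\mathcal H$, so $\mathcal H$ is a non-trivial homomorphism.

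Conversely, let $\mathcal H$ be a non-trivial homomorphism. Put $f=\mathcal H(0)$ and $Q=\dom f$. By Theorem \ref{main}, $e\circ\mathcal H$ is associated with admissible data $e(f)$, $\tilde\lambda_i$, $\tilde A_i$. All its values lie in $\E^n\times[0,\kappa]$, so $\tilde A_ix=(A_ix,0)$.

Let $(q,t)\in e(f)$ and $x\ne0$. The body $e(\mathcal H(x))$ contains $(q,t)+\sum_i\tilde\lambda_i(q,t)\tilde A_ix$, and hence also $(q,\kappa)+\sum_i\tilde\lambda_i(q,t)\tilde A_ix$. By Definition \ref{data}(iii), this forces $\tilde\lambda_i(q,t)=\tilde\lambda_i(q,\kappa)=:\lambda_i(q)$. As $Q\times\{\kappa\}$ is a face of $e(f)$, the data $Q,\lambda_i,A_i$ are admissible in $\E^n$, and (a) and (b) follow. For $n=c$, Corollary \ref{cor}(b) shows that $k=1$ and that $Q$ is a point.
\end{proof}

\appendix
\section{Ray-valued homomorphisms}\label{app}

The following statement is a local version of the fundamental theorem of projective geometry; see \cite{Le,AFM} for results of this type. For completeness we prove the form we need, by the classical construction of a M\"obius net.

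\begin{proposition}\label{net}
Let $\Phi$ be a cone homomorphism with $\dim W=c+1$ and $N=\{0\}$, such that every $\Phi(x)$ is a ray. For every $c$-simplex $P\subseteq\Omega$ there is a linear bijection $\sigma:V\to W$ with $\Phi(x)=\R_+\sigma\hat x$ for all $x\in P$.
\end{proposition}

\begin{proof}
Write $\Phi(t\hat x)=\Phi(x)$ for $t>0$ and $x\in P$. Then $\Phi(u+u')\subseteq\Phi(u)+\Phi(u')$ for non-zero $u,u'\in\hat P$. By Lemma \ref{span}, the rays of the vertices $v_0,\dots,v_c$ are linearly independent. The ray of the barycentre lies in $\Phi(P)$ but not in the image of any facet. Hence there is a linear bijection $\sigma$ with $\sigma\hat v_i\in\Phi(\hat v_i)$ and $\sigma(\sum_i\hat v_i)\in\Phi(\sum_i\hat v_i)$. We use it to identify $W$ with $V$.

Call $u\in\hat P\setminus\{0\}$ \emph{fixed} if $\Phi(u)=\R_+u$. Call a basis $u_0,\dots,u_c\in\hat P$ a \emph{frame} if its members and their sum $s$ are fixed. The $\hat v_i$ form a frame.

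In a frame, every non-empty proper partial sum $u_I=\sum_{i\in I}u_i$ is fixed. Indeed, $s\in\Phi(u_I)+\Phi(s-u_I)$, and the two rays lie in the complementary subspaces spanned by the $u_i$ with $i\in I$ and with $i\notin I$. So $u_I\in\Phi(u_I)$.

Replacing $u_i$ by $u_i+u_j$, where $j\ne i$, gives another frame. The new sum is $s+u_j=(u_i+u_j)+(s-u_i)$, so its ray lies in both planes $\spn(s,u_j)$ and $\spn(u_i+u_j,s-u_i)$. These are distinct because $c\ge2$. The ray also lies in $\hat P$, and hence $s+u_j$ is fixed.

Let $u=\sum_in_iu_i\neq0$ have non-negative integer coordinates in some frame. If $n_j\ge n_i>0$ with $i\ne j$, the replacement above changes $n_j$ to $n_j-n_i$ and keeps the other coordinates. By induction on $\sum_in_i$, the vector $u$ is fixed.

Thus $\hat x$ is fixed for each $x\in P$ with rational barycentric coordinates, and $\Phi(C)=\hat C$ for every polytope $C\subseteq P$ with such vertices. Each singleton $\{x\}\subseteq P$ is an intersection of these polytopes. Hence the ray $\Phi(x)$ is contained in, and so equal to, $\R_+\hat x$.
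\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} L. Allgaier, H. Weisshaupt, \emph{Dimension-raising homomorphisms between lattices of convex bodies}, arXiv:1501.05635 (2015).

\bibitem{AFM} S. Artstein-Avidan, D. I. Florentin, V. D. Milman, \emph{Order isomorphisms on convex functions in windows}, arXiv:1510.03632.

\bibitem{Be} G. M. Bergman, \emph{On lattices of convex sets in $\R^n$}, Algebra Universalis 53 (2005), 357--395.

\bibitem{BS} K. J. B\"or\"oczky, R. Schneider, \emph{A characterization of the duality mapping for convex bodies}, Geom. Funct. Anal. 18 (2008), 657--667.

\bibitem{Gr91} P. M. Gruber, \emph{The endomorphisms of the lattice of convex bodies}, Abh. Math. Sem. Univ. Hamburg 61 (1991), 121--130.

\bibitem{Gr92} P. M. Gruber, \emph{The endomorphisms of the lattice of norms in finite dimensions}, Abh. Math. Sem. Univ. Hamburg 62 (1992), 179--189.

\bibitem{Le} H. Lenz, \emph{Einige Anwendungen der projektiven Geometrie auf Fragen der Fl\"achentheorie}, Math. Nachr. 18 (1958), 346--359.

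\bibitem{NP} I. Namioka, R. R. Phelps, \emph{Tensor products of compact convex sets}, Pacific J. Math. 31 (1969), 469--480.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press (1970).

\bibitem{Sch} R. Schneider, \emph{The endomorphisms of the lattice of closed convex cones}, Beitr\"age Algebra Geom. 49 (2008), 541--547.

\bibitem{Slo} B. A. Slomka, \emph{On duality and endomorphisms of lattices of closed convex sets}, Adv. Geom. 11 (2011), 225--239.

\bibitem{Sm} A. Smajdor, \emph{Additive selections of superadditive set-valued functions}, Aequationes Math. 39 (1990), 121--128.

\bibitem{Sz} J. Szczawi\'nska, \emph{Selections of biadditive set-valued functions}, Ann. Math. Sil. 8 (1994), 227--240.

\end{thebibliography}
\end{document}
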